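\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\cD{{\mathcal D}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cW{{\mathcal W}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\E{\mathbf{E}}
\def\e{\mathbf{e}}
\def\vj{\mathbf{j}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\ip#1#2{\langle #1,#2\rangle}
\def\mand{\qquad\mbox{and}\qquad}

\begin{document}

\title[Products of Small Integers in Residue Classes]
{Products of Small Integers in Residue Classes beyond the Square-Root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11N25, 11B30, 11L05, 11N69}
\keywords{Short products, residue classes, Kloosterman sums, dual functions}

\begin{abstract}
We prove that if $k\vartheta>63/32$ then, for all moduli $q\le Q$ outside a set
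of size $O(Q^{1-\eta})$, every reduced residue class modulo $q$ is a product of
$k$ integers from $[1,q^\vartheta]$. This passes the threshold $k\vartheta>2$
given by the Generalised Riemann Hypothesis. In particular, for almost all $q$
and for almost all prime $q$, the $14$ factors of size $q^{1/(4e^{1/2})+\eps}$
in the theorem of Harman and Shparlinski can be reduced to $13$. We also note
that a recent zero-free half-plane for Dirichlet $L$-functions allows $14$
factors of size $q^{1/7+\eps}$ for every large $q$.
\end{abstract}

\maketitle

\section{Introduction}

Let us call a modulus $q$ {\it $(k,\vartheta)$-complete\/} if the congruence
\begin{equation}
\label{eq:Cong}
n_1\ldots n_k\equiv a\pmod q,\qquad 1\le n_1,\ldots,n_k\le q^\vartheta,
\end{equation}
can be solved for every $a$ with $\gcd(a,q)=1$. Counting the products shows that
a large $q$ cannot have this property if $k\vartheta<1$. It is natural to expect
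that every large $q$ has it if $k\vartheta>1$. Put
$$
\beta=\frac1{4e^{1/2}}=0.15163\ldots.
$$
Building on work of Garaev~\cite{Gar} and Harman~\cite{Harm}, Harman and
Shparlinski~\cite[Theorem~1]{HaSh} have proved that large cube-free moduli are
$(14,\beta+\eps)$-complete.

Two separate obstacles are visible in this result. The exponent $\beta$ comes
from the Burgess bound for the least quadratic nonresidue. The number $14$ comes
from the condition $k\vartheta>2$, which is what square-root cancellation in
character sums leads to. It is shown in~\cite[Section~4]{HaSh} that
$k\vartheta>2$ suffices for all large $q$ under the Generalised Riemann
Hypothesis, and for almost all $q$ unconditionally. Since $13\beta<2$, neither
statement saves a factor. Later work on related products in residue classes,
such as~\cite{KMT,MaTe1,MaTe2}, also deals with integers of size $q^{2+o(1)}$ or
larger.

Our main result removes the second obstacle for almost all moduli, while still
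covering every reduced class.

\begin{theorem}
\label{thm:Main}
Let $k\ge1$ be an integer and let $k\vartheta>63/32$. There is
$\eta=\eta(k,\vartheta)>0$ such that all but $O(Q^{1-\eta})$ moduli $q\le Q$ are
$(k,\vartheta)$-complete.
\end{theorem}

The exceptional set is small enough for the theorem to apply to almost all
primes. As $63/32=1.96875$ and $13\beta=1.97122\ldots$, we obtain:

\begin{cor}
\label{cor:13}
There is an absolute constant $\eta>0$ such that, for all but $O(Q^{1-\eta})$
moduli $q\le Q$, every reduced residue class modulo $q$ is a product of $13$
integers from $[1,q^{\beta}]$.
\end{cor}

Recall that an integer is $y$-smooth if it has no prime factor above $y$.
Harman~\cite[Theorem~3]{Harm} has found a $q^{\beta+\eps}$-smooth integer below
$q^{9/4+\eps}$ in each reduced class to a large cube-free modulus $q$. Taking
$k$ large in Theorem~\ref{thm:Main} gives the following.

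\begin{cor}
\label{cor:Smooth}
For any $\eps>0$ there is $\eta>0$ such that, for all but $O(Q^{1-\eta})$ moduli
$q\le Q$, every reduced residue class modulo $q$ contains a $q^\eps$-smooth
positive integer $n\le q^{63/32+\eps}$.
\end{cor}

For an individual modulus we do not pass the threshold $k\vartheta>2$. However,
the first obstacle is removed by the recent theorem of OpenAI~\cite{OAI} that no
Dirichlet $L$-function vanishes in the half-plane $\Re s>7/8$. The next result
follows from that theorem by standard arguments. Nothing else in this paper
depends on the preprint~\cite{OAI}.

\begin{theorem}
\label{thm:All}
If $k\vartheta>2$ then every sufficiently large $q$ is $(k,\vartheta)$-complete.
If $k\vartheta>1$ then~\eqref{eq:Cong} is solvable for all but $O(q^{1-\eta})$
reduced classes $a$, for some $\eta=\eta(k,\vartheta)>0$.
\end{theorem}

Thus $14$ factors of size $q^{1/7+\eps}$ suffice, whether or not $q$ is
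cube-free.

We derive Theorem~\ref{thm:Main} from an inequality for arbitrary bounded
sequences. Write $q\sim Q$ for $Q<q\le 2Q$ and $\overline m$ for the inverse of
$m$ modulo $q$. For a finitely supported function $f$ and $\gcd(b,q)=1$, put
$$
\Delta_f(q,b)=\sum_{n\equiv b\ (\mathrm{mod}\ q)}f(n)
-\frac1{\varphi(q)}\sum_{\gcd(n,q)=1}f(n),
$$
and let
$$
V_f=\sum_{q\sim Q}\ \sum_{\substack{1\le b\le q\\ \gcd(b,q)=1}}\Delta_f(q,b)^2 .
$$
The inequality says that the mean square of $\Delta_f$ over a thin set of classes
$a\overline m$ is controlled by the mean square over all classes, however $a$ is
chosen for each $q$.

\begin{theorem}
\label{thm:Thin}
Let $\eps>0$, let $Q$ be a positive integer, and suppose that $1\le M\le Q$ and
\begin{equation}
\label{eq:Range}
(Q/M)^{1/2}Q^{\eps}\le N/Q\le (Q/M)^{-7/2}Q^{1/4-\eps}.
\end{equation}
Then for any $f:\Z\to[-1,1]$ supported on $[1,N]$ we have
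$$
\sum_{q\sim Q}\ \max_{\gcd(a,q)=1}\sum_{\substack{1\le m\le M\\ \gcd(m,q)=1}}
\Delta_f(q,a\overline m)^2\ll \frac MQV_f+MN^2Q^{-1-\eps/10}.
$$
\end{theorem}

With $x=MN$, this allows moduli almost as large as $x^{32/63}=x^{1/2+1/126}$.
Smooth numbers up to $x$ are known to be well distributed on average to larger
moduli, by work of Fouvry and Tenenbaum~\cite{FoTe}, Drappeau~\cite{Drap} and
Pascadi~\cite{Pasc}. In those results, however, one integer $a$ is used for all
the moduli. The closest earlier result with a maximum over $a$ is the bilinear
estimate of Maynard~\cite[Proposition~5.1]{May}. It treats moduli of size
$x^{1/2+\delta}$ with a divisor between about $x^{6\delta}$ and
$x^{1/10-3\delta}$. For such moduli it applies to~\eqref{eq:Cong}, and for
divisors of the best size it reaches any $\delta<1/90$, which is more than we
obtain. For a fixed $\delta$ its hypothesis excludes a positive proportion of
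moduli, and all primes. Theorem~\ref{thm:Thin} needs no factorisation of $q$.

The idea of the proof is as follows. We split $f$ into a structured part and a
remainder. The remainder has a small fourth moment over all progressions with
difference $q\sim Q$, so it is negligible even on a thin family of progressions.
The structured part is built from averages over four-term patterns. The Weil
bound shows that such averages cannot tell the classes $a\overline m$ from
typical classes. Averages of this kind are the dual functions of Green and
Tao~\cite{GrTa}, and the use of convexity to produce such a splitting goes back
to Gowers~\cite{Gow2} and to Reingold, Trevisan, Tulsiani and
Vadhan~\cite{RTTV}. We treat the patterns by differencing followed by Fourier
analysis, as Gowers does in~\cite{Gow1}. That Kloosterman phases are uniform in
this sense has been shown in great generality by Fouvry, Kowalski and
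Michel~\cite{FKM}. We prove the quantitative versions that we need.

\section{Preparations}

\subsection{Notation}

The implied constants in $O$ and $\ll$ may depend on $k$, $\vartheta$, $\eps$ and
on exponents that are declared fixed. The same applies to factors $Q^{o(1)}$,
which are uniform in everything else. We always take $Q$ to be a sufficiently
large integer.

We write $\e(t)=\exp(2\pi it)$, and $\one_{\mathcal A}$ for the indicator function
of a set or condition $\mathcal A$. The bounds $\tau(n)=n^{o(1)}$ for the divisor
function and $\varphi(n)=n^{1+o(1)}$ for the Euler function are used without
comment. For a Dirichlet character $\chi$ we put $f(\chi)=\sum_nf(n)\chi(n)$.

\subsection{Products of intervals}

Fix $\rho_1,\ldots,\rho_l>0$ with sum $\sigma$. We call
$$
f(n)=\#\{(z_1,\ldots,z_l)\in\Z^l~:~z_1\ldots z_l=n,\ 1\le z_i\le Q^{\rho_i}\}
$$
a {\it box function of length\/} $Q^\sigma$. It is supported on $[1,Q^\sigma]$.
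There are $Z\varphi(q)/q+O(\tau(q))$ positive integers up to $Z$ coprime to $q$,
so for $q\le2Q$ we have
\begin{equation}
\label{eq:Box}
0\le f(n)\le Q^{o(1)}\mand\sum_{\gcd(n,q)=1}f(n)=Q^{\sigma+o(1)}.
\end{equation}

\begin{lemma}
\label{lem:Split}
Fix $\sigma_1,\ldots,\sigma_t>0$ with $\sigma_1+\ldots+\sigma_t\le k\vartheta$.
There are box functions $f_i$ of lengths $Q^{\sigma_i}$ such that, whenever
$f_1(m_1)\ldots f_t(m_t)\ne0$, the integer $m_1\ldots m_t$ is a product of $k$
integers from $[1,Q^\vartheta]$.
\end{lemma}

\begin{proof}
Cut the interval $[0,\sigma_1+\ldots+\sigma_t]$ at the partial sums of the
$\sigma_i$ and at the multiples of $\vartheta$. To a piece of length $\rho$ attach
a variable $z\le Q^\rho$. Grouping the variables by the first set of cuts defines
the $f_i$. Grouping them by the second gives at most $k$ factors, each at most
$Q^\vartheta$.
\end{proof}

The next result is of the familiar Barban--Davenport--Halberstam type.

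\begin{lemma}
\label{lem:Var}
If $f$ is a box function of length $N=Q^\sigma$ with $\sigma>1$, then
$V_f\ll N^2Q^{-\eta}$ for some fixed $\eta>0$.
\end{lemma}

\begin{proof}
By orthogonality,
$$
V_f=\sum_{q\sim Q}\frac1{\varphi(q)}\sum_{\chi\ne\chi_0}|f(\chi)|^2,
$$
where $\chi$ runs over the nonprincipal characters modulo $q$. Let $A=Q^{\rho_1}$.
At most $A^{1/2}\tau(q)$ of these characters have conductor up to $A^{1/2}$. For
each of them, M\"obius inversion and the P\'olya--Vinogradov inequality give
$\sum_{z\le A}\chi(z)\ll A^{1/4}Q^{o(1)}$, and so
$|f(\chi)|\le NA^{-3/4}Q^{o(1)}$. They contribute at most $N^2A^{-1}Q^{o(1)}$.

The remaining characters contribute at most
$$
\sum_{s\le2Q}\frac1{\varphi(s)}\sum_{A^{1/2}<\ell\le2Q}\frac1{\varphi(\ell)}
\sum_{\substack{\chi\ (\mathrm{mod}\ \ell)\\ \chi\ \mathrm{primitive}}}
\biggl|\sum_{\gcd(n,s)=1}f(n)\chi(n)\biggr|^2 .
$$
By the multiplicative large sieve~\cite[Theorem~7.13]{IwKow}, the terms with
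$\ell\sim Z$ give $O((Z+N/Z)\sum_nf(n)^2)$ for each $s$. The total is therefore
at most $(Q+NA^{-1/2})NQ^{o(1)}$.
\end{proof}

\subsection{A majorant for the thin set}

For the rest of this section $M$ and $N$ are as in Theorem~\ref{thm:Thin}. We set
$$
H=Q/M,\quad J=N/Q,\quad \gamma=\eps/10,\quad K=H^{1/2}Q^{2\gamma},\quad
B=HQ^{3\gamma}.
$$
It follows from~\eqref{eq:Range} that
\begin{equation}
\label{eq:Par}
K\le JQ^{-8\gamma},\qquad JK^4\le Q^{1/4},\qquad B^2HJK\le Q^{1/4-2\gamma}.
\end{equation}
Let $\cI=[1,N]\cap\Z$. For finitely supported real functions on $\Z$ we write
$$
\ip uv=\frac1N\sum_nu(n)v(n)\mand\|u\|_p^p=\frac1N\sum_n|u(n)|^p.
$$

For each $q\sim Q$, let $a_q$ be an arbitrary integer coprime to $q$. The function
$\lambda(t)=t^{-2}\sin^2(\pi t/2)$ is nonnegative and is at least $1$ on $[0,1]$.
Its Fourier transform is $\widehat\lambda(\xi)=\tfrac12\pi^2\max\{0,1-2|\xi|\}$.
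Define
$$
\nu_q(b)=\one_{\gcd(b,q)=1}\,\frac qM
\sum_{\substack{m\in\Z\\ mb\equiv a_q\ (\mathrm{mod}\ q)}}\lambda(m/M).
$$
Poisson summation gives $\nu_q=\nu^0_q+F_q$, where
$\nu_q^0(b)=\widehat\lambda(0)\one_{\gcd(b,q)=1}$ and
$$
F_q(b)=\one_{\gcd(b,q)=1}\sum_{0<|u|\le H}\widehat\lambda(uM/q)\,
\e(ua_q\overline b/q).
$$
Both weights $\omega_q=\nu_q$ and $\omega_q=\nu_q^0$ satisfy
\begin{equation}
\label{eq:Weights}
0\le\omega_q(b)\ll H\mand\sum_{b=1}^q\omega_q(b)\ll q.
\end{equation}

Put
$$
\Omega_q(h)=\sup_{\xi,\,\cI'}\biggl|\sum_{n\in\cI'}F_q(n)F_q(n+h)\e(\xi n)\biggr|,
$$
where $\xi\in\R$ and $\cI'$ runs over the subintervals of $\cI$.

\begin{lemma}
\label{lem:Weil}
We have $\Omega_q(0)\ll NH^2$, and for $0<|h|\le N$ we have
$$
\frac1Q\sum_{q\sim Q}\Omega_q(h)\le NH^2Q^{-1/2+o(1)}.
$$
\end{lemma}

\begin{proof}
The first bound is trivial. For the second, we expand the periodic function
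$F_q(n)F_q(n+h)$ in additive characters modulo $q$. For any $\xi$ we have
$$
\sum_{v=1}^q\biggl|\sum_{n\in\cI'}\e((\xi+v/q)n)\biggr|\ll N+q\log q.
$$
Hence $\Omega_q(h)$ is at most
\begin{equation}
\label{eq:Complete}
NQ^{-1+o(1)}\sum_{0<|u_1|,|u_2|\le H}\max_{v}
\biggl|\sum_{n}\e\biggl(\frac{u_1a_q\overline n+u_2a_q\overline{(n+h)}+vn}q\biggr)\biggr|,
\end{equation}
where $n$ runs modulo $q$ with $\gcd(n(n+h),q)=1$.

The inner sum factors over the prime powers exactly dividing $q$. Let $q_2$ be the
product of those that are not primes, and let $q_1=\gcd(q/q_2,u_1h)$. For a prime
$p\mid q/(q_1q_2)$ the phase is a rational function over $\F_p$ of degree at most
$3$ with a simple pole at $n=0$. By the Weil bound (see~\cite[Theorem~2]{MoMo}),
the sum modulo $p$ of any such phase is $O(p^{1/2})$. Bounding the other factors
trivially, we see that the inner sum in~\eqref{eq:Complete} is at most
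$(qq_1q_2)^{1/2}Q^{o(1)}$. Finally, since $q_2$ has the form $y^2z^3$,
$$
\sum_{q\sim Q}(q_1q_2)^{1/2}\le\sum_{d\mid u_1h}\ \sum_{y^2z^3\le2Q}
\frac{2Q}{(dy^2z^3)^{1/2}}\le Q^{1+o(1)},
$$
and the result follows.
\end{proof}

\subsection{Dual functions}

Let $\cW$ be the set of real functions $w$ supported on $\cI$ with
$$
\|w\|_2\le1,\qquad\|w\|_3^3\le K,\qquad\|w\|_4^4\le K^3.
$$
Let $\iota=\one_{[-2N,3N]}$. We call a triple of functions {\it admissible\/} if it
is one of
$$
(w,w,w),\qquad(w^2/J,w,\iota),\qquad(\iota,\iota,\iota),\qquad\text{with }w\in\cW.
$$
Let $\cJ$ be the set of triples $\vj=(j_1,j_2,j_3)$ of distinct nonzero integers in
$[-J,J]$, so that $J^3\ll\#\cJ\ll J^3$. To an admissible triple we attach the
{\it dual function}
$$
D[f_1,f_2,f_3](n)=\frac{\one_\cI(n)}{Q\,\#\cJ}\sum_{\vj\in\cJ}\sum_{d\sim Q}\
\prod_{i=1}^3f_i(n+j_id).
$$
Let $\cD$ be the convex hull of all the functions $\pm D[f_1,f_2,f_3]$. It is a
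compact convex subset of $\R^\cI$. As $\iota(n+jd)=1$ for all $n,j,d$ occurring
above, $\cD$ contains $D[\iota,\iota,\iota]=\one_\cI$.

\begin{lemma}
\label{lem:Sup}
For $D\in\cD$ we have $\max_n|D(n)|\le KQ^{o(1)}$.
\end{lemma}

\begin{proof}
It is enough to treat the first two kinds of admissible triple. For these,
$\prod_i|f_i(n+j_id)|\le\sum_i|w(n+j_id)|^3$. Also, for $n\in\cI$,
$$
\frac1{QJ}\sum_{0<|j|\le J}\sum_{d\sim Q}|w(n+jd)|^3\le\|w\|_3^3\,Q^{o(1)},
$$
because an integer $m\ne n$ equals $n+jd$ in at most $\tau(|m-n|)$ ways.
\end{proof}

For $u$ supported on $\cI$ we define two functions of the pair $(q,b)$ by
$$
Su=\frac1J\sum_{n\equiv b\ (\mathrm{mod}\ q)}u(n)\mand
P_u=\frac1{J^2}\sum_{\substack{n\equiv n'\equiv b\ (\mathrm{mod}\ q)\\ n\ne n'}}u(n)u(n').
$$
For a function $\Phi(q,b)$ we write
$$
\E\,\Phi=\frac1{Q^2}\sum_{q\sim Q}\sum_{b=1}^q\Phi(q,b).
$$
We then have
\begin{equation}
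\label{eq:Basic}
(Su)^2=P_u+J^{-1}S(u^2),\qquad\E\,S(u^2)=\|u\|_2^2.
\end{equation}
Two distinct elements of $\cI$ are congruent modulo only $Q^{o(1)}$ integers $q$, so
\begin{equation}
\label{eq:Pairs}
\E\,|P_u|\le\|u\|_1^2\,Q^{o(1)}.
\end{equation}

The dual functions control the following fourth moment.

\begin{lemma}
\label{lem:Fourth}
For $w\in\cW$ we have
$$
\E\,P_w^2\ll J^{-2}Q^{o(1)}+\max_{D\in\cD}\ip wD .
$$
\end{lemma}

\begin{proof}
Let $x_1,x_2,\ldots$ be the values of $w$ on a residue class modulo $q$. With all
sums taken over distinct indices,
$$
\Bigl(\sum x_{i_1}x_{i_2}\Bigr)^2=2\sum x_{i_1}^2x_{i_2}^2
+4\sum x_{i_0}x_{i_1}^2x_{i_2}+\sum x_{i_0}x_{i_1}x_{i_2}x_{i_3}.
$$
The first sum contributes $2J^{-2}\E\,P_{w^2}\le J^{-2}Q^{o(1)}$ to $\E\,P_w^2$,
by~\eqref{eq:Pairs}. In the other two, let $n$ be the point with index $i_0$. The
remaining points are $n+j_iq$ with distinct nonzero $j_i\in[-J,J]$. Thus the last
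sum contributes
$$
\frac{\#\cJ}{J^3}\ip w{D[w,w,w]}.
$$
In the middle sum we insert a dummy variable $j_3$, which takes
$2\lfloor J\rfloor-2$ values, and the factor $\iota(n+j_3q)=1$. Its contribution is
then
$$
\frac{4J}{2\lfloor J\rfloor-2}\cdot\frac{\#\cJ}{J^3}\ip w{D[w^2/J,w,\iota]}.
$$
The result follows.
\end{proof}

\subsection{Dual functions on the thin set}

We now show that a product of two dual functions is almost orthogonal to $F_q$.

\begin{lemma}
\label{lem:Corr}
For $D,D'\in\cD$ we have
$$
\frac1Q\sum_{q\sim Q}\ \max_{s\in\Z}\biggl|\frac1N\sum_nF_q(n)D(n)D'(n+s)\biggr|
\le HJKQ^{-1/4+o(1)}.
$$
\end{lemma}

\begin{proof}
The left side is a seminorm in each of $D$ and $D'$. So we may assume that
$D=D[f_1,f_2,f_3]$ and $D'=D[f_1',f_2',f_3']$ for two admissible triples. The
expression inside the absolute value is then the average over $\vj,\vj'\in\cJ$ of
$$
\Sigma=\frac1{NQ^2}\sum_{n\in\cI_s}\sum_{d,d'\sim Q}F_q(n)
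\prod_{i=1}^3f_i(n+j_id)f_i'(n+s+j_i'd'),
$$
where $\cI_s=\cI\cap(\cI-s)$.

Collect the terms according to the values of $n+j_1d$ and $n+s+j_1'd'$, and apply
the Cauchy inequality to remove $f_1$ and $f_1'$. Two triples $(n,d,d')$ give the
same pair of values exactly when they differ by $(h,-h/j_1,-h/j_1')$, with $h$ a
common multiple of $j_1$ and $j_1'$. Therefore
\begin{equation}
\label{eq:Cauchy}
\Sigma^2\le\frac{\|f_1\|_2^2\|f_1'\|_2^2}{Q^2}
\sum_{\substack{|h|\le N\\ j_1\mid h,\ j_1'\mid h}}
\biggl|\sum_{n,\,n+h\in\cI_s}F_q(n)F_q(n+h)R(n)R'(n+s)\biggr|.
\end{equation}
Here
$$
R(n)=\frac1Q\sum_{\substack{d\sim Q\\ d-h/j_1\sim Q}}g_2(n+j_2d)g_3(n+j_3d),
$$
where
$$
g_i(m)=f_i(m)f_i(m+h_i),\qquad h_i=(j_1-j_i)h/j_1,
$$
and $R'$ is formed in the same way from the $f_i'$ and $\vj'$.

Let $\widehat g_i(\alpha)=\sum_mg_i(m)\e(-\alpha m)$. Let $\kappa(\alpha)$ be the
sum of $\e(\alpha d)$ over the interval of $d$ in the definition of $R$. Then
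$$
R(n)=\frac1Q\int_0^1\!\!\int_0^1\widehat g_2(\alpha_2)\widehat g_3(\alpha_3)
\kappa(j_2\alpha_2+j_3\alpha_3)\,\e((\alpha_2+\alpha_3)n)\,d\alpha_2\,d\alpha_3.
$$
As $j_2j_3\ne0$, the integral of $|\kappa(j_2\alpha_2+j_3\alpha_3)|$ in either
variable is $O(\log Q)$. By the Cauchy inequality and the Parseval identity, $R$ is
thus a superposition of functions $\e(\xi n)$ with total mass
$$
\ll J\|g_2\|_2\|g_3\|_2\log Q .
$$
The same holds for $R'$. Put
$$
C_u(y)=\frac1N\sum_mu(m)^2u(m+y)^2,
$$
so that $\|g_i\|_2^2=C_{f_i}(h_i)$. Define
$$
\Gamma(\vj,h)=\|f_1\|_2^2\,C_{f_2}(h_2)^{1/2}C_{f_3}(h_3)^{1/2},
$$
and define $\Gamma'(\vj',h)$ likewise. We derive from~\eqref{eq:Cauchy} that
\begin{equation}
\label{eq:Sigma}
\max_s\Sigma^2\le J^2Q^{-2+o(1)}\sum_{\substack{|h|\le N\\ j_1\mid h,\ j_1'\mid h}}
\Omega_q(h)\Gamma(\vj,h)\Gamma'(\vj',h).
\end{equation}

We claim that, for every admissible triple,
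\begin{equation}
\label{eq:Gamma}
\Gamma(\vj,0)\ll K^3\mand
\sum_{\vj\in\cJ}\ \sum_{\substack{0<|h|\le N\\ j_1\mid h}}\Gamma(\vj,h)^2
\le J^2K^2NQ^{o(1)}.
\end{equation}
Note that $h_2\neq0$ when $h\ne0$, and that $j_1-j_2$ divides $h_2$. Hence each
value of $h_2$ arises from at most $J^2Q^{o(1)}$ pairs $(\vj,h)$ in this sum. The
same is true of $h_3$.

For the triple $(w,w,w)$ we have $\Gamma(\vj,0)\le\|w\|_4^4\le K^3$ and
$$
\Gamma(\vj,h)^2\le C_w(h_2)^2+C_w(h_3)^2.
$$
The Young inequality $\ell^{4/3}*\ell^{4/3}\subseteq\ell^2$, applied to $w^2$, and
then the H\"older inequality give
$$
\sum_yC_w(y)^2\le N\|w\|_{8/3}^8\le N\|w\|_2^2\|w\|_3^6\le NK^2,
$$
which proves~\eqref{eq:Gamma} in this case. For the other two kinds of triple we
have $\|f_1\|_2^2\ll K$, since $\|w^2/J\|_2^2\le K^3J^{-2}\le K$
by~\eqref{eq:Par}. We also have $C_{f_3}\ll1$. So $\Gamma(\vj,0)\ll K^{5/2}$ and
$\Gamma(\vj,h)^2\ll K^2C_{f_2}(h_2)$. As
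$\sum_yC_{f_2}(y)=N\|f_2\|_2^4\ll N$, we again obtain~\eqref{eq:Gamma}.

We now average~\eqref{eq:Sigma} over $q$, $\vj$ and $\vj'$. The factors $\Gamma$
and $\Gamma'$ do not depend on $q$, so Lemma~\ref{lem:Weil} applies. For $h\ne0$ we
use $\Gamma\Gamma'\le\Gamma^2+\Gamma'^2$, together with the fact that at most
$J^2Q^{o(1)}$ triples in $\cJ$ have first entry dividing $h$. By~\eqref{eq:Gamma},
the average of $\max_s\Sigma^2$ is at most
\begin{align*}
&J^2Q^{-2+o(1)}\left(NH^2K^6+NH^2Q^{-1/2}\cdot J^{-6}\cdot J^2\cdot J^2K^2N\right)\\
&\qquad\qquad=H^2J^2K^2Q^{-1/2+o(1)}\left(JK^4Q^{-1/2}+1\right).
\end{align*}
The last bracket is bounded, by~\eqref{eq:Par}. One more application of the Cauchy
inequality finishes the proof.
\end{proof}

\subsection{A decomposition}

Minimising $\|f-D\|_2$ over a dilate of $\cD$ would leave a remainder that is
almost orthogonal to $\cD$, but this remainder need not lie in $\cW$. We therefore
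minimise a function that gives less weight to large values.

\begin{lemma}
\label{lem:Decomp}
Let $f:\Z\to[-1,1]$ be supported on $\cI$. We can write
$$
f=D+r,\qquad r=w+z,
$$
with $D\in B\cD$, $w\in\cW$ and $|w|,|z|\le|r|$, in such a way that
$$
\max_{D_0\in\cD}\ip w{D_0}\le1/B,\qquad\|z\|_1\le1/K,\qquad\|r\|_2^2\le K.
$$
\end{lemma}

\begin{proof}
Let $\psi$ be the odd continuous function with
$$
\psi(t)=\begin{cases}t&\text{if }0\le t\le K,\\ K&\text{if }K\le t\le K^2,\\
t/K&\text{if }t\ge K^2,\end{cases}
$$
and let $\Psi(t)=\int_0^t\psi(y)\,dy$. Choose $D\in B\cD$ to minimise
$\sum_n\Psi(f(n)-D(n))$. Put $r=f-D$, $w=\psi(r)$ and $z=r-w$. Clearly
$|w|,|z|\le|r|$.

For any $D^*\in B\cD$, differentiating along the segment from $D$ to $D^*$ gives
\begin{equation}
\label{eq:Opt}
\ip w{D^*}\le\ip wD=\ip wf-\ip wr\le\|w\|_2-\ip wr .
\end{equation}
We take $D^*=0$ and use $\psi(t)^2\le t\psi(t)$ to get
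$\|w\|_2^2\le\ip wr\le\|w\|_2$. Hence
$$
\|w\|_2\le1\mand 0\le\ip wr\le1.
$$
Now~\eqref{eq:Opt} gives $\ip w{D^*}\le1$, which is the first of the required
bounds. The other two follow from $\ip wr\le1$ and the inequalities
$$
K|t-\psi(t)|\le t\psi(t)\mand t^2\le Kt\psi(t).
$$

It remains to check that $w\in\cW$. Since $B=K^2Q^{-\gamma}$, Lemma~\ref{lem:Sup}
shows that $|r(n)|\le1+BKQ^{o(1)}\le K^3$ for all $n$. For $|t|\le K^3$ we have
$$
|\psi(t)|^3\le Kt\psi(t)\mand\psi(t)^4\le K^3t\psi(t).
$$
Therefore $\|w\|_3^3\le K$ and $\|w\|_4^4\le K^3$.
\end{proof}

\section{Proofs of Main Results}

\subsection{Proof of Theorem~\ref{thm:Thin}}

For each $q\sim Q$ let $a_q$ attain the maximum in the theorem. We regard $\nu$,
$\nu^0$ and $F=\nu-\nu^0$ as functions of $(q,b)$, and we decompose $f$ as in
Lemma~\ref{lem:Decomp}.

We begin with the structured part. For $D_1,D_2\in B\cD$ we have
$$
\sum_{b=1}^qF_q(b)\,SD_1\,SD_2=\frac1{J^2}\sum_{|j|\le J}\sum_nF_q(n)D_1(n)D_2(n+jq).
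$$
Lemma~\ref{lem:Corr} and the last inequality in~\eqref{eq:Par} thus give
\begin{equation}
\label{eq:Struct1}
\frac1{Q^2}\sum_{q\sim Q}\biggl|\sum_{b=1}^qF_q(b)\,SD_1\,SD_2\biggr|
\le B^2HJKQ^{-1/4+o(1)}\ll Q^{-\gamma}.
\end{equation}
In the same way, taking $s=0$ in that lemma,
\begin{equation}
\label{eq:Struct2}
\E\,F\,S(D^2)=\frac1{QN}\sum_{q\sim Q}\sum_nF_q(n)D(n)^2\ll Q^{-\gamma}.
\end{equation}

Next we show that
\begin{equation}
\label{eq:Rem}
\E\,\omega\,(Sr)^2\ll Q^{-\gamma}\qquad\text{for }\omega=\nu\text{ and }\omega=\nu^0.
\end{equation}
We have $r^2\le2\cdot\one_\cI+2D^2$ and $\|D\|_2^2\ll K$. So~\eqref{eq:Weights},
\eqref{eq:Basic} and~\eqref{eq:Struct2} yield
$$
\E\,\omega\,S(r^2)\ll1+\E\,\omega\,S(D^2)\ll1+\|D\|_2^2\ll K.
$$
Since $|w|,|z|\le|r|$, it follows from~\eqref{eq:Basic} that
$$
\E\,\omega\,(Sr)^2\ll\E\,\omega\,(Sw)^2+\E\,\omega\,(Sz)^2
\ll\E\,\omega|P_w|+\E\,\omega|P_z|+K/J.
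$$
By~\eqref{eq:Weights} we have $\E\,\omega^2\ll H$. The Cauchy inequality and
Lemmas~\ref{lem:Fourth} and~\ref{lem:Decomp} then give
$$
\E\,\omega|P_w|\ll\left(HJ^{-2}Q^{o(1)}+H/B\right)^{1/2}\ll Q^{-3\gamma/2}.
$$
By~\eqref{eq:Weights} and~\eqref{eq:Pairs},
$$
\E\,\omega|P_z|\le H\|z\|_1^2Q^{o(1)}\le HK^{-2}Q^{o(1)}=Q^{-4\gamma+o(1)}.
$$
As $K/J\le Q^{-8\gamma}$, this proves~\eqref{eq:Rem}.

Now put
$$
c_q=\frac q{N\varphi(q)}\sum_{\gcd(n,q)=1}f(n),\qquad X=Sf-c_qS\one_\cI,\qquad
Y=SD-c_qS\one_\cI.
$$
Then $X-Y=Sr$, and $|c_q|\le2$ because $q\le N$. Both $D$ and $\one_\cI$ lie in
$B\cD$, so on expanding the square we see from~\eqref{eq:Struct1} that
$\E\,FY^2\ll Q^{-\gamma}$. Using~\eqref{eq:Rem} once for each weight, we obtain
\begin{align*}
\E\,\nu X^2&\le2\,\E\,\nu Y^2+O(Q^{-\gamma})=2\,\E\,\nu^0Y^2+O(Q^{-\gamma})\\
&\le4\,\E\,\nu^0X^2+O(Q^{-\gamma}).
\end{align*}
Both weights are supported on $\gcd(b,q)=1$, where $JX=\Delta_f(q,b)+O(1)$. Hence
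$$
\E\,\nu\Delta_f^2\ll Q^{-2}V_f+J^2Q^{-\gamma}.
$$
Finally, the definition of $\nu$ shows that
$$
\sum_{q\sim Q}\ \sum_{\substack{1\le m\le M\\ \gcd(m,q)=1}}\Delta_f(q,a_q\overline m)^2
\le QM\,\E\,\nu\Delta_f^2\ll\frac MQV_f+MN^2Q^{-1-\gamma},
$$
as required.

\subsection{Proof of Theorem~\ref{thm:Main}}

By dyadic summation it is enough to count the exceptional moduli $q\sim Q$. Fix
$\delta\in(0,1/32)$ with $2-\delta\le k\vartheta$, and put
$$
\eps=\frac{1-32\delta}{40},\qquad M=Q^{1-2\delta-2\eps},\qquad N=Q^{1+\delta+2\eps}.
$$
Then $1\le M\le Q$, and both inequalities in~\eqref{eq:Range} hold with equality.
Since $MN=Q^{2-\delta}$, Lemma~\ref{lem:Split} provides box functions $g$ and $f$ of
lengths $M$ and $N$ such that $mn$ is a product of $k$ integers from
$[1,Q^\vartheta]$ whenever $g(m)f(n)\ne0$.

Suppose that $q\sim Q$ is not $(k,\vartheta)$-complete, and let $a$ be a reduced
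class for which~\eqref{eq:Cong} has no solution. If $g(m)\ne0$ and $\gcd(m,q)=1$,
then $f$ vanishes on the class $a\overline m$. For such $m$, by~\eqref{eq:Box},
$$
|\Delta_f(q,a\overline m)|=\frac1{\varphi(q)}\sum_{\gcd(n,q)=1}f(n)=NQ^{-1+o(1)}.
$$
Again by~\eqref{eq:Box}, there are $MQ^{o(1)}$ such $m$. So $q$ contributes at least
$MN^2Q^{-2+o(1)}$ to the sum
$$
\sum_{q\sim Q}\ \max_{\gcd(a,q)=1}\sum_{\substack{1\le m\le M\\ \gcd(m,q)=1}}
\Delta_f(q,a\overline m)^2 .
$$
On the other hand, Theorem~\ref{thm:Thin}, applied to $f/\max f$, and
Lemma~\ref{lem:Var} bound this sum by $MN^2Q^{-1-\eta_0+o(1)}$ for some fixed
$\eta_0>0$. There are thus at most $Q^{1-\eta_0+o(1)}$ exceptional moduli $q\sim Q$,
and the theorem follows.

\subsection{Proof of Theorem~\ref{thm:All}}

We first recall Littlewood's argument for passing from a zero-free half-plane to
character sums. Let $\chi$ be a nonprincipal character modulo $q$, let $t$ be real,
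and put $\Lambda=\log(q(|t|+2))$. By~\cite{OAI}, the function $\log L(s,\chi)$ is
holomorphic for $\Re s>7/8$. On the disc $|s-3-it|<3-7/8$ its real part is at most
$O(\Lambda)$, and it is bounded on the concentric disc of radius $1$. The
Borel--Carath\'eodory theorem bounds it by $O(\Lambda)$ on the disc of radius
$3-8/9$. The three circles theorem then bounds it by $O(\Lambda^{c})$ on the disc of
radius $3-9/10$, with an absolute $c<1$. Hence
$L(\sigma+it,\chi)\ll(q(|t|+2))^{\eps}$ for $\sigma\ge9/10$ and any $\eps>0$. The
Perron formula now gives
$$
\sum_{z\le Z}\chi(z)\ll Z^{9/10}(qZ)^\eps,\qquad Z\ge1.
$$

Take $Q=q$. Applying this bound to one variable of a box function $g$ of length
$q^\sigma$, we find a fixed $\eta>0$ such that
\begin{equation}
\label{eq:Char}
\max_{\chi\ne\chi_0}|g(\chi)|\ll q^{\sigma-\eta}.
\end{equation}
For a box function $f$ of length $q$, orthogonality gives
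\begin{equation}
\label{eq:Mean}
\frac1{\varphi(q)}\sum_\chi|f(\chi)|^2\le\sum_nf(n)^2\le q^{1+o(1)}.
\end{equation}

Let $\sigma=k\vartheta-2>0$. Take $f_1,f_2,g$ from Lemma~\ref{lem:Split}, of lengths
$q,q,q^\sigma$. The weighted number of products lying in the class $a$ is
$$
\frac1{\varphi(q)}\sum_\chi\overline\chi(a)f_1(\chi)f_2(\chi)g(\chi).
$$
The principal character contributes $q^{1+\sigma+o(1)}$, by~\eqref{eq:Box}. The
others contribute at most $q^{1+\sigma-\eta+o(1)}$, by~\eqref{eq:Char},
\eqref{eq:Mean} and the Cauchy inequality. This proves the first assertion.

Now let $\sigma=k\vartheta-1>0$. Take $f,g$ from Lemma~\ref{lem:Split}, of lengths
$q,q^\sigma$, and let $T(a)$ be the sum of $f(n)g(m)$ over $mn\equiv a\pmod q$. Its
mean $T$ over the reduced classes is $q^{\sigma+o(1)}$, while
$$
\sum_{\substack{1\le a\le q\\ \gcd(a,q)=1}}(T(a)-T)^2
=\frac1{\varphi(q)}\sum_{\chi\ne\chi_0}|f(\chi)g(\chi)|^2\le q^{1+2\sigma-2\eta+o(1)}.
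$$
So $T(a)=0$ for only $O(q^{1-\eta})$ reduced classes $a$.

\section{Additional Results}

Theorem~\ref{thm:Thin} and the Cauchy inequality in $q$ and $m$ immediately give a
bilinear estimate of Bombieri--Vinogradov type. Here $g*f$ denotes the Dirichlet
convolution.

\begin{cor}
\label{cor:Bilinear}
Under the conditions of Theorem~\ref{thm:Thin}, for any $g:\Z\to[-1,1]$ supported on
$[1,M]$ we have
$$
\sum_{q\sim Q}\ \max_{\gcd(a,q)=1}|\Delta_{g*f}(q,a)|\ll MV_f^{1/2}+MNQ^{-\eps/20}.
$$
\end{cor}

The trivial bound is about $MN$, so any saving over $N^2$ in $V_f$ carries over to
the convolution. In terms of $x=MN$, and apart from small powers of $Q$, the
condition~\eqref{eq:Range} reads
$$
Q^3x^{-1}<N<x^{7/9}Q^{-1/2}.
$$
This range is nonempty when $Q<x^{32/63}$.

\section{Comments}

Our results fall short of the expected statement, that every large $q$ is
$(k,\vartheta)$-complete when $k\vartheta>1$, in two ways.

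First, Theorem~\ref{thm:Main} has an exceptional set. The average over $q$ in
Lemma~\ref{lem:Fourth} supplies the variable $d$ in the dual functions, and
Lemma~\ref{lem:Corr} depends on differencing in that variable. We do not know how to
show that every large prime is $(13,\beta)$-complete. The squares of primes, which
are the moduli relevant to Fermat quotients in~\cite{HaSh}, are also too sparse for
Theorem~\ref{thm:Main}, though Theorem~\ref{thm:All} covers them.

Second, there remains the range $1<k\vartheta\le63/32$. The constant $63/32$ results
from two requirements. The fourth moment detects a family of progressions of density
$1/H$ only if $H<J^2$, and the saving $Q^{1/4}$ in Lemma~\ref{lem:Corr} has to exceed
$H^{7/2}J$. We do not expect the second requirement to be sharp.

\end{document}
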